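\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}

\newtheorem*{thmh}{Theorem}
\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{section}

\title[Kac-Moody groups of bounded valency]{Presentations of Kac-Moody groups of bounded valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Does a Kac-Moody group over a finite field need more and more relations as its rank grows? For affine groups the answer is known to be no. We show that it remains no in indefinite type, as long as the Dynkin diagram is connected, $2$-spherical and of bounded valency.

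If $q\geq 5$ and each node has at most $\Delta$ neighbours, the simply connected group over $\bF_q$ has a presentation with $O(\Delta^2)$ generators and $O(\Delta^8)$ relations, whatever the rank, the diagram and the field. For central quotients, and for the Curtis-Tits groups over smaller fields, the Schur multiplier is the only obstruction to such a bound. This gives large families of infinite simple groups with bounded presentations. The proof uses no symmetry of the diagram and applies to general amalgams of perfect groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sc1}

Call a family of groups \emph{boundedly presented} if a single constant bounds the numbers of generators and relations in a suitable presentation of each of its members. Guralnick, Kantor, Kassabov and Lubotzky \cite{GKKL1,GKKL2} discovered that the non-abelian finite simple groups form such a family, leaving aside the Ree groups ${}^2G_2(q)$. Capdeboscq \cite{C1} proved the same for affine Kac-Moody groups of rank at least $3$ over finite fields, and Capdeboscq, Lubotzky and R\'emy \cite{CLR} for Chevalley groups over several rings. Capdeboscq, Kirkina and Rumynin \cite{CKR} then made the affine case explicit: for $q\geq 4$, two generators and $72$ relations suffice.

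Affine diagrams are very special. By a theorem of Abramenko and M\"uhlherr \cite{AM}, every $2$-spherical Kac-Moody group over $\bF_q$, $q\geq4$, is finitely presented. Their presentation has relations for each pair of nodes, so its size is quadratic in the rank. The passage to a bounded presentation in \cite{C1,CKR} consists of covering all pairs of nodes by a few subdiagrams of finite type, each with few components. The resulting classical groups are handled by \cite{GKKL1,GKKL2}, whose arguments exploit the large symmetric groups inside them.

This route is closed for most diagrams of indefinite type. In a complete binary tree with $n$ nodes, for instance, a connected subdiagram of finite type has only $O(\log n)$ nodes. Moreover, the number of trivalent diagrams grows faster than exponentially with the rank, and a typical one has no symmetry at all. We prove that these groups have bounded presentations nevertheless.

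The \emph{valency} of a diagram is the largest number of neighbours of a node, a multiple bond being counted once. All Kac-Moody groups below are split and of rank at least $2$.

\begin{theorem}
\label{th::main}
There is an absolute constant $C$ with the following property. Let $G$ be a simply connected $2$-spherical Kac-Moody group over $\bF_q$, $q\geq 5$, whose Dynkin diagram is connected and has valency at most $\Delta$. Then $G$ has a presentation with at most $C\Delta^2$ generators and $C\Delta^8$ relations.
\end{theorem}

For central quotients and for small fields one has to take the Schur multiplier into account. We write $d(K)$ for the least number of generators of a group $K$. Over $\bF_2$ and $\bF_3$ we need the hypothesis of Abramenko and M\"uhlherr:
\begin{equation}
\tag{$*$}
\text{there is no bond of type $B_2$ or $G_2$ if $q=2$, and none of type $G_2$ if $q=3$.}
\end{equation}

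\begin{theorem}
\label{th::schur}
There is an absolute constant $C$ with the following property. Let $G$ be a simply connected $2$-spherical Kac-Moody group over $\bF_q$ whose Dynkin diagram is connected, has valency at most $\Delta$ and satisfies $(*)$. Let $H$ be the quotient of $G$ by a central subgroup and put $s=d(H_2(H,\bZ))$. Then $H$ has a presentation with at most
\begin{itemize}
\item $C\Delta^2$ generators and $s+C\Delta^8$ relations if $q\geq4$,
\item $C\Delta^4$ generators and $s+C\Delta^{16}$ relations if $q\leq 3$.
\end{itemize}
On the other hand, every finite presentation of $H$ has at least $s$ more relations than generators.
\end{theorem}

Thus, for fixed $\Delta$, the least number of relations is determined up to an additive constant. A family of these groups is boundedly presented if and only if its Schur multipliers are boundedly generated. Here are two special cases. Recall that a diagram is \emph{$k$-spherical} if all its subdiagrams with at most $k$ nodes are of finite type.

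\begin{cor}
\label{cor::main}
\begin{enumerate}
\item The simply connected Kac-Moody groups over the fields $\bF_q$, $q\geq5$, with connected $5$-spherical diagrams form a boundedly presented family.
\item Let $G$ be as in Theorem~\ref{th::main}, of rank $n\leq q$, and suppose that its Weyl group is neither finite nor affine. Then the infinite simple group $G/Z(G)$ has a presentation with at most $C\Delta^2$ generators and $d(Z(G))+C\Delta^8$ relations. It has none with fewer than $d(Z(G))$ relations.
\end{enumerate}
\end{cor}

All of this follows from a statement about amalgams. The $m$-systems that appear in it are defined in Section~\ref{sc2}. They are Curtis-Tits amalgams in which the groups of rank $1$ and $2$ are replaced by perfect groups with small presentations.

\begin{theorem}
\label{th::amalgam}
For each $m\geq2$ there is a constant $c(m)$ with the following property. Suppose that $G$ has an $m$-system over a graph of valency at most $\Delta$. Then there is a perfect central extension $E\to G$ such that $E$ has a presentation with $m(\Delta^2+2)$ generators and at most $c(m)\Delta^8$ relations. If all edge groups of the system have trivial Schur multiplier, then $E\to G$ is an isomorphism.
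\end{theorem}

Our bounds concern the number of relations and not their length, and in affine type they are much larger than those of \cite{CKR}. The dependence on $\Delta$ cannot be removed from Theorem~\ref{th::amalgam} (see Section~\ref{sc54}). We have not been able to decide whether it can be removed from Theorem~\ref{th::main}.

We store many relators in a single word and recover them one at a time. An idea of this kind appears in recent work on undecidability by Macmanus and Vankov \cite[Section~4]{MV}, who credit it to Ren. There the relators are separated by a permutation group acting on the generators. Here no such group exists, and the relators are separated by subgroups whose properties are themselves deduced from the relators already recovered.

The paper is organised as follows. Section~\ref{sc2} collects what we need from the literature and explains the plan of the proof. The presentation is written down in Section~\ref{sc3} and verified in Section~\ref{sc4}. In Section~\ref{sc5} we apply it to Kac-Moody groups, first over large and then over small fields, and finally to their central quotients.

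\section{Background results and outline of the proof}
\label{sc2}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The derived subgroup of $K$ is $K'$.

\subsection{Presentations and perfect groups}
The first lemma is a standard application of Tietze transformations; see \cite[Lemma~2.3]{GKKL2} or \cite[Lemma~2.1]{CKR}.

\begin{lemma}
\label{lem::tietze}
Suppose that $K$ has a finite presentation with $r$ relations and is generated by a finite family $S$. Then $K$ has a presentation on $S$ with at most $r+|S|$ relations.
\end{lemma}

The second lists some elementary facts. Part (1) is Gr\"un's lemma.

\begin{lemma}
\label{lem::perfect}
Let $K=\langle S\rangle$ be a perfect group.
\begin{enumerate}
\item If $\rho\in K$ and $[\rho,s]\in Z(K)$ for all $s\in S$, then $\rho\in Z(K)$.
\item Let $K\leq E$ and $z\in E$. If $[s,z]$ centralises $\langle K,K^z\rangle$ for all $s\in S$, then $z$ centralises $K$.
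\item Let $\phi:K\to L$ be an epimorphism with central kernel. Then no proper subgroup of $K$ maps onto $L$. If $M\leq L$ and a subgroup $U$ of $(\phi^{-1}(M))'$ maps onto $M$, then $U$ is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the map $u\mapsto[\rho,u]$, and in (2) the map $u\mapsto[u,z]$, is a homomorphism from $K$ to an abelian group, hence trivial. For (3), let $U$ be any subgroup of $K$ that maps onto $M$ and put $N=\phi^{-1}(M)$. Then $N=U\ker\phi$, so $N'=U'$. For $M=L$ this gives $K=U'\leq U$. For $U\leq N'$ it gives $U=U'$.
\end{proof}

We also use two standard facts about the Schur multiplier of a perfect group $H$. The kernel of a perfect central extension of $H$ is a quotient of $H_2(H,\bZ)$. A finite presentation of $H$ with $g$ generators and $r$ relations satisfies $r-g\geq d(H_2(H,\bZ))$, by Hopf's formula.

\subsection{Finite groups of rank $1$ and $2$}
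\label{sc22}
Let $q\geq4$.
\begin{itemize}
\item The group $\SL_2(q)$ is perfect and $2$-generated. Its proper subgroups have index at least $\sqrt q$. Indeed, they have proper image in $\PSL_2(q)$, where the least index is at least $q$, except that it is $6$ for $q=9$ \cite[II.8.28]{H}.
\item The groups $\SL_3(q)$, $\Sp_4(q)$, $G_2(q)$ and $\SU_3(q)$ are quasisimple of order less than $q^{14}$. Each has a presentation with at most $51$ relations \cite{GKKL2} (see also \cite[Section~2.1]{CKR}).
\item For $q\geq5$ these four groups have trivial Schur multiplier \cite[Section~6.1]{GLS}.
\end{itemize}

\subsection{Kac-Moody groups}
\label{sc23}
Let $G$ be the simply connected Kac-Moody group over $\bF_q$, in the sense of Tits \cite{T}, attached to a $2$-spherical generalised Cartan matrix $A$ with index set $I$. For $i\in I$ let $L_i\cong\SL_2(q)$ be generated by the root subgroups of $\pm\alpha_i$. For $J\subseteq I$ put $L_J=\langle L_i\mid i\in J\rangle$, and write $L_{ij}$ for $L_{\{i,j\}}$. If $i\neq j$, then $L_{ij}$ is $L_i\times L_j$, $\SL_3(q)$, $\Sp_4(q)$ or $G_2(q)$, according to the bond between $i$ and $j$.

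\begin{thmh}[Abramenko, M\"uhlherr \cite{AM}]
If $(*)$ holds, then $G$ is the direct limit of the groups $L_i$ and $L_{ij}$ with their inclusions.
\end{thmh}

Under the same hypothesis $L_J$ is the simply connected Kac-Moody group of the submatrix $A_J$ \cite[Proposition~2.3]{CKR}. In particular, it is finitely presented.

\subsection{Systems of perfect subgroups}

\begin{defn}
\label{def::system}
Let $\Gamma$ be a finite connected simple graph with node set $I$, where $|I|\geq2$. Let $(L_i)_{i\in I}$ be subgroups that generate a group $G$. For adjacent $i,j$ call $L_{ij}=\langle L_i,L_j\rangle$ an \emph{edge group}. The family $(L_i)$ is an \emph{$m$-system} of $G$ over $\Gamma$ if the following hold.
\begin{enumerate}
\item[(S1)] Each $L_i$ is perfect and is generated by $m$ elements.
\item[(S2)] If $i$ and $j$ are distinct and not adjacent, then $[L_i,L_j]=1$.
\item[(S3)] For each ordered pair $(i,j)$ of adjacent nodes, $L_{ij}$ has a finite presentation with at most $m$ relations, and $L_{ij}=\langle L_i^{g_1},\dots,L_i^{g_m}\rangle$ for some $g_1,\dots,g_m\in L_j$.
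\item[(S4)] Suppose that homomorphisms from the edge groups to a group agree on the $L_i$, and that the images of $L_i$ and $L_j$ commute whenever $i$ and $j$ are distinct and not adjacent. Then they extend to a homomorphism of $G$.
\end{enumerate}
\end{defn}

\subsection{Outline}
We fix a node $o$ and build $G$ outwards from it, one sphere of $\Gamma$ at a time.

The generators are those of $L_o$, together with a few products, each having one factor from every node of a sparse set. Conjugating a known group $L_v$ by these products uncovers the groups at the neighbours of $v$.

Each new node needs only boundedly many new relations, including those that make it commute with all distant nodes. Since the groups are perfect, each of these relations follows once certain \emph{test words} are known to commute with a few conjugates of an older group $L_a$.

Finally, a relation $w_1w_2\cdots w_N=1$ forces a factor $w_t$ to commute with any subgroup that commutes with all the other factors. We attach each factor to a node $a$ three steps behind the sphere at which it is needed. When its turn comes, the earlier factors have been proved trivial, and the remaining ones are written in letters already known to commute with $L_a$. So one relation can serve a whole sparse set of nodes, however large.

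\section{The presentation}
\label{sc3}

In this section and the next, $(L_i)_{i\in I}$ is an $m$-system of $G$ over a graph $\Gamma$ of valency at most $\Delta$, with $m\geq2$. The index $l$ always runs over $1,\dots,m$. Constants in $O(\cdot)$ depend only on $m$.

\subsection{Depths and colours}
Fix $o\in I$. The \emph{depth} $|i|$ of a node is its distance from $o$. Let $h$ be the greatest depth. The depths of adjacent nodes differ by at most $1$. For each $j\neq o$ choose a neighbour $p(j)$ of depth $|j|-1$, the \emph{parent} of $j$. Order $I$ totally so that depth is non-decreasing. Products indexed by nodes are taken in this order.

At most $\Delta^2$ nodes lie at distance $1$ or $2$ from a given one. Hence there is a colouring $\chi:I\to\{1,\dots,\Delta^2+1\}$ such that
\begin{equation}
\label{eq::colour}
\text{distinct nodes of the same colour are at distance at least $3$.}
\end{equation}

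By (S3), for each $j\neq o$ we can choose $g_{j,l}\in L_j$ such that the $m$ groups $L_{p(j)}^{g_{j,l}}$ generate $L_{p(j),j}$. For a colour $c$ and $0\leq k\leq h$ put
$$
\xi^{(k)}_{c,l}=\prod_{\chi(j)=c,\ |j|>k} g_{j,l}.
$$
The factors commute by (S2) and \eqref{eq::colour}. If $|j|>k$, then all factors of $\xi^{(k)}_{\chi(j),l}$ other than $g_{j,l}$ centralise $L_{p(j),j}$. Therefore
\begin{equation}
\label{eq::decode}
L_{p(j),j}=\big\langle L_{p(j)}^{\,\xi^{(k)}_{\chi(j),l}} \ \big|\ 1\leq l\leq m\big\rangle \qquad (|j|>k).
\end{equation}

\subsection{Generators and words}
Let $F$ be the free group on a family $Y_o$ of $m$ letters and on letters $x^{(0)}_{c,l}$. Its rank is $m(\Delta^2+2)$. Let $\pi:F\to G$ send $Y_o$ to generators of $L_o$, and $x^{(0)}_{c,l}$ to $\xi^{(0)}_{c,l}$.

By induction on $k$ we define words $x^{(k)}_{c,l}$ with image $\xi^{(k)}_{c,l}$ and, for each node $i$ of depth $k$, a family $Y_i$ of $m$ words whose images generate $L_i$. We write $M_i=\langle Y_i\rangle\leq F$.

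Suppose that this has been done for some $k<h$, and let $|j|=k+1$. Put
$$
T_j=\big( y^{\,x^{(k)}_{\chi(j),l}} \ \big|\ y\in Y_{p(j)},\ 1\leq l\leq m\big).
$$
By \eqref{eq::decode}, $\pi$ maps $\langle T_j\rangle$ onto $L_{p(j),j}$. Let $N_j=\langle T_j\rangle\cap\pi^{-1}(L_j)$. Since $L_j$ is perfect, $N_j'$ maps onto $L_j$, and we choose $Y_j$ \emph{inside $N_j'$}. Choose also words $\gamma_{j,l}\in M_j$ with $\pi(\gamma_{j,l})=g_{j,l}$. When this has been done for all $j$ of depth $k+1$, put
\begin{equation}
\label{eq::update}
x^{(k+1)}_{c,l}=x^{(k)}_{c,l}\Big(\prod_{\chi(j)=c,\ |j|=k+1}\gamma_{j,l}\Big)^{-1}.
\end{equation}
This completes the induction. Note that $\pi$ is surjective.

Let $Q_k\leq F$ be generated by all the $x^{(k)}_{c,l}$ and all the $M_i$ with $|i|\in\{k-1,k\}$. The construction shows that $Q_{k+1}\leq Q_k$. Hence
\begin{equation}
\label{eq::Q}
Q_k \text{ contains every $Q_{k'}$ with $k'\geq k$, and every $M_i$ with $|i|\geq k-1$.}
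\end{equation}

\subsection{Tasks}
The relations to be enforced are organised into tasks of two kinds. Each task has a \emph{group} and some \emph{test words}.

An \emph{edge task} is given by a family $S$ of at most $m^2$ words whose images generate an edge group. By Lemma~\ref{lem::tietze} we can choose a set $R\subseteq\langle S\rangle$ of at most $m+m^2$ words that are defining relators for the edge group on these generators. The group of the task is $\langle S\rangle$. Its test words are the $[\rho,s]$ with $\rho\in R$ and $s\in S$.

A \emph{commuting task} is a pair $(i,z)$, where $z$ is a word and $\pi(z)$ centralises $L_i$. Its group is $\langle M_i,M_i^z\rangle$. Its test words are the $[y,z]$ with $y\in Y_i$.

In both cases there are $O(1)$ test words. They lie in the group of the task and in $\ker\pi$.

Fix $0\leq k<h$. For a node $j$ of depth $k+1$ define
\begin{align*}
D_j&=\{i\in I\mid i<j,\ |i|\geq k-1,\ i\text{ is not adjacent to }j\},\\
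D_j^0&=\{i\in D_j\mid i=o\text{ or $p(i)$ is adjacent to }j\},\\
z_{j,c,l}&=\prod_{i\in D_j\setminus D_j^0,\ \chi(i)=c}\gamma_{i,l}.
\end{align*}
Let $Z_j$ consist of all the words $z_{j,c,l}$ and all members of the families $Y_i$ with $i\in D_j^0$. Since $|D_j^0|\leq\Delta^2+1$, we have $|Z_j|\leq 2m(\Delta^2+1)$. By (S2), the image of each $z\in Z_j$ centralises $L_j$.

The tasks of \emph{stage $k$} are listed in Table~\ref{ta1}. Those of type (T4) are legitimate because $\xi^{(k+1)}_{c,l}$ involves only nodes of depth at least $k+2$. Every edge of $\Gamma$ occurs in exactly one task of type (T2).

\begin{table}[ht]
\caption{The tasks of stage $k$}
\label{ta1}
\begin{center}
\def\arraystretch{1.35}
\begin{tabular}{|c|l|l|c|}
\hline
type & one for each & task & nodes named\\
\hline
(T1) & $j$ with $|j|=k+1$ & edge task, $S=T_j$ & $j$\\
(T2) & edge $\{i,j\}$ with $i<j$ and $|j|=k+1$ & edge task, $S=Y_i\cup Y_j$ & $i,j$\\
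(T3) & $j$ with $|j|=k+1$, and $z\in Z_j$ & commuting task $(j,z)$ & $j$\\
(T4) & $i$ with $|i|=k$, and $c,l$ & commuting task $(i,x^{(k+1)}_{c,l})$ & $i$\\
\hline
\end{tabular}
\end{center}
\end{table}

Next we attach \emph{targets} to each task of stage $k$. They are pairs $(v,u)$ with $|v|=k$ and $u\in Q_k$. Put
$$
B_i=\{(i,1)\}\ \text{ if }|i|=k,\qquad
B_i=\{(p(i),x^{(k)}_{\chi(i),l})\mid 1\leq l\leq m\}\ \text{ if }|i|=k+1 .
$$
The targets of an edge task are the members of $B_i$ for the nodes $i$ that it names. The targets of a commuting task $(i,z)$ are the pairs $(v,u)$ and $(v,uz)$ with $(v,u)\in B_i$. Recall that $M_j\leq\langle T_j\rangle$. So, already in $F$,
\begin{equation}
\label{eq::targets}
\text{the group of a task lies in the subgroup generated by the $M_v^u$ for its targets $(v,u)$.}
\end{equation}
By \eqref{eq::Q}, all test words of stage $k$ lie in $Q_k$.

\subsection{Packing the test words}
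Let $3\leq k<h$. A \emph{slot} of stage $k$ consists of a task of that stage, one of its test words $\tau$, one of its targets $(v,u)$, and a triple $(l_1,l_2,l_3)$ of indices. Put $v_3=v$, $v_2=p(v_3)$, $v_1=p(v_2)$ and $a=p(v_1)$. We call $a$ the \emph{anchor} of the slot; it has depth $k-3$. The \emph{word} of the slot is
\begin{equation}
\label{eq::slot}
w=\theta\,\tau\,\theta^{-1},\qquad\text{where}\quad \theta=\gamma_{v_1,l_1}\,\gamma_{v_2,l_2}\,\gamma_{v_3,l_3}\,u .
\end{equation}
Since $|v_2|=k-1$ and $|v_3|=k$, we have
\begin{equation}
\label{eq::where}
w\in\langle M_{v_1},Q_k\rangle,\qquad\text{where $v_1$ is a neighbour of $a$ of depth $k-2$.}
\end{equation}

Let us count the slots with a given anchor $a$. They all belong to stage $|a|+3$, and their tasks name a node at distance $3$ or $4$ from $a$. There are at most $2\Delta^4$ such nodes. Each is named in $O(\Delta^2)$ tasks of that stage, and each task gives $O(1)$ slots. So there is a number $\nu=O(\Delta^6)$ such that no node is the anchor of more than $\nu$ slots.

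For each $a\in I$ list the words of its slots as $w_{a,1},\dots,w_{a,\nu}$, completing the list with trivial words. For each colour $c$ and each $1\leq t\leq\nu$ put
$$
W_{c,t}=\prod_{\chi(a)=c}w_{a,t}.
$$

One more family of words is needed. For an edge $e$, list the set $R$ of its task of type (T2) as $\rho_{e,1},\dots,\rho_{e,m+m^2}$, again completed with trivial words. Partition the edges into $O(\Delta^3)$ classes so that, for distinct edges in one class, the ends of one are at distance at least $3$ from the ends of the other. A greedy colouring does this. For each class $\mathcal C$ and each $t$ put
$$
V_{\mathcal C,t}=\prod_{e\in\mathcal C}\rho_{e,t},
$$
with the factors in any order.

\subsection{The relators}
Let $E$ be the quotient of $F$ by the following relators.
\begin{enumerate}
\item[(R1)] For each $y\in Y_o$, one word $y^{-1}y'$ with $y'\in M_o'$ and $\pi(y')=\pi(y)$.
\item[(R2)] All test words of the stages $k\leq2$.
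\item[(R3)] The words $W_{c,t}$.
\item[(R4)] The words $x^{(h)}_{c,l}$.
\item[(R5)] The words $V_{\mathcal C,t}$.
\end{enumerate}
These five lists have $m$, $O(\Delta^5)$, $O(\Delta^8)$, $O(\Delta^2)$ and $O(\Delta^3)$ members respectively. For (R2), note that its tasks name only nodes of depth at most $3$. All relators lie in $\ker\pi$, so $\pi$ induces an epimorphism $E\to G$.

\section{Verification of the presentation}
\label{sc4}

From now on words and subgroups of $F$ stand for their images in $E$, and $\pi$ denotes the map $E\to G$.

\subsection{Completing a task}

\begin{lemma}
\label{lem::task}
Suppose that the test words of a task centralise its group in $E$.
\begin{enumerate}
\item If it is an edge task and its group $K$ is perfect, then $K\cap\ker\pi$ is central in $K$.
\item If it is a commuting task $(i,z)$ and $M_i$ is perfect, then $z$ centralises $M_i$.
\end{enumerate}
In both cases the test words are trivial in $E$.
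\end{lemma}

\begin{proof}
In (1), Lemma~\ref{lem::perfect}(1) shows that every $\rho\in R$ is central in $K$. So the words $[\rho,s]$ are trivial. The normal closure of $R$ in $K$ is $K\cap\ker\pi$, which is therefore central. Part (2) is Lemma~\ref{lem::perfect}(2).
\end{proof}

\subsection{The induction}

\begin{prop}
\label{prop::induction}
For $0\leq k\leq h$ the following hold in $E$.
\begin{enumerate}
\item[(a)] If $|i|\leq k$, then $M_i$ is perfect.
\item[(b)] If $i,j$ are adjacent nodes of depth at most $k$, then $\pi:\langle M_i,M_j\rangle\to L_{ij}$ has central kernel.
\item[(c)] If $i,j$ are distinct non-adjacent nodes of depth at most $k$, then $[M_i,M_j]=1$.
\item[(d)] If $|i|\leq k-1$, then every $x^{(k)}_{c,l}$ centralises $M_i$.
\item[(e)] All test words of the stages before $k$ are trivial.
\end{enumerate}
\end{prop}

\begin{proof}
We start with an observation. Let $j\neq o$. Suppose that $M_j$ and $M_{p(j)}$ are perfect and that the conclusion of (b) holds for this pair. Then $\langle M_{p(j)},M_j\rangle$ is a perfect central extension of $L_{p(j),j}$. By Lemma~\ref{lem::perfect}(3) and the choice of the $g_{j,l}$,
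\begin{equation}
\label{eq::link}
M_j\leq\big\langle M_{p(j)}^{\gamma_{j,l}}\ \big|\ 1\leq l\leq m\big\rangle .
\end{equation}

For $k=0$, statement (a) follows from (R1) and the others are empty. Assume (a)--(e) for some $k<h$. We prove them for $k+1$ in four steps.

\medskip\noindent
\emph{Step 1. The test words of each task of stage $k$ centralise its group.}

For $k\leq2$ they are trivial by (R2). Let $k\geq3$ and let $a$ be a node of depth $k-3$. It is not adjacent to any node of depth $k-1$ or $k$. So (c) and (d) show that
\begin{equation}
\label{eq::cent}
Q_k\text{ centralises }M_a .
\end{equation}
Fix $t$, and consider a non-trivial word $w_{b,t}$ with $b\neq a$ among the factors of $W_{\chi(a),t}$. We claim that it centralises $M_a$. There are three cases.
\begin{itemize}
\item If $|b|<k-3$, it is a conjugate of a test word of an earlier stage. It is trivial in $E$ by (e).
\item If $|b|>k-3$, it belongs to a stage $k'>k$. By \eqref{eq::where} it lies in $\langle M_{v},Q_{k'}\rangle$ for a node $v$ of depth $k'-2\geq k-1$. So it lies in $Q_k$ by \eqref{eq::Q}, and \eqref{eq::cent} applies.
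\item If $|b|=k-3$, it lies in $\langle M_{v},Q_k\rangle$ for a neighbour $v$ of $b$ of depth $k-2$. By \eqref{eq::colour}, $v$ is neither equal nor adjacent to $a$. Now (c) and \eqref{eq::cent} apply.
\end{itemize}
This proves the claim. Since $W_{\chi(a),t}=1$ by (R3), the remaining factor $w_{a,t}$ also centralises $M_a$. Thus the word of every slot of stage $k$ centralises the group $M_a$ of its anchor.

Take a task of stage $k$, a test word $\tau$ and a target $(v,u)$. In the notation of \eqref{eq::slot}, we have just shown that $\tau$ centralises $M_a^{\theta}$ for all $(l_1,l_2,l_3)$. By (a) and (b) we may apply \eqref{eq::link} to $v_1$, $v_2$ and $v_3=v$. It follows that these groups $M_a^\theta$ generate a subgroup containing $M_v^u$. So $\tau$ centralises $M_v^u$ for every target. Step 1 now follows from \eqref{eq::targets}.

\medskip\noindent
\emph{Step 2. Statements} (a), (b) \emph{and} (e) \emph{hold for $k+1$.}

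Let $|j|=k+1$. The group $\langle T_j\rangle$ is generated by conjugates of the perfect group $M_{p(j)}$, so it is perfect. By Lemma~\ref{lem::task}(1) for the task (T1), it is a central extension of $L_{p(j),j}$. The subgroup $M_j$ maps onto $L_j$ and, by the choice of $Y_j$, lies in the derived subgroup of the preimage of $L_j$ in $\langle T_j\rangle$. So $M_j$ is perfect by Lemma~\ref{lem::perfect}(3). This proves (a).

The groups of the tasks (T2) are now known to be perfect, and Lemma~\ref{lem::task}(1) gives (b). Lemma~\ref{lem::task}(2) applies to the tasks (T3) and (T4), and yields
\begin{align}
[M_j,z]&=1 &&\text{for }|j|=k+1\text{ and }z\in Z_j,\label{eq::T3}\\
[M_i,x^{(k+1)}_{c,l}]&=1 &&\text{for }|i|=k\text{ and all }c,l.\label{eq::T4}
\end{align}
The same lemma shows that all test words of stage $k$ are trivial. This proves (e). Note that \eqref{eq::link} is now available at all nodes other than $o$ of depth at most $k+1$.

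\medskip\noindent
\emph{Step 3. Statement} (c) \emph{holds for $k+1$.}

We go through the nodes $j$ of depth $k+1$ in increasing order. So we may assume that $M_i$ and $M_{i'}$ commute for all distinct non-adjacent $i,i'<j$. We show by induction on $i$ that $M_j$ centralises $M_i$ for every $i<j$ not adjacent to $j$.

If $|i|\leq k-2$, then $M_i$ commutes with $M_{p(j)}$ by (c) and with the $x^{(k)}_{c,l}$ by (d). Hence it commutes with $\langle T_j\rangle$, which contains $M_j$. If $i\in D_j^0$, then $Y_i\subseteq Z_j$ and we use \eqref{eq::T3}.

It remains to treat $i\in D_j\setminus D_j^0$. Then $p(i)<i$, and $p(i)$ is not adjacent to $j$. So $M_j$ centralises $M_{p(i)}$ by induction. By \eqref{eq::T3} it also centralises $z=z_{j,\chi(i),l}$, and hence $M_{p(i)}^{z}$. One factor of $z$ is $\gamma_{i,l}$. Every other factor lies in some $M_{i'}$ with $i'<j$ at distance at least $3$ from $i$, so it commutes with both $M_i$ and $M_{p(i)}$. Consequently
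$$
M_{p(i)}^{z}=M_{p(i)}^{\gamma_{i,l}} .
$$
This holds for every $l$. By \eqref{eq::link}, $M_j$ centralises $M_i$.

\medskip\noindent
\emph{Step 4. Statement} (d) \emph{holds for $k+1$.}

For $|i|=k$ this is \eqref{eq::T4}. For $|i|\leq k-1$, the group $M_i$ commutes with $x^{(k)}_{c,l}$ by (d). By Step 3 it commutes with every $M_j$ with $|j|=k+1$. So it commutes with $x^{(k+1)}_{c,l}$ by \eqref{eq::update}.
\end{proof}

\subsection{Proof of Theorem~\ref{th::amalgam}}
The generators and relators of $E$ were counted in Section~\ref{sc3}. We use Proposition~\ref{prop::induction} with $k=h$.

By (R4) and \eqref{eq::update}, each $x^{(0)}_{c,l}$ is a product of elements $\gamma_{j,l}$. Thus the perfect groups $M_i$ generate $E$, and $E$ is perfect.

Fix a node $b$ and a relator $V_{\mathcal C,t}$. At most one edge of $\mathcal C$ has an end equal or adjacent to $b$. By (c), the factors $\rho_{e,t}$ of all the other edges centralise $M_b$. Since $V_{\mathcal C,t}=1$, every factor does. As $b$ was arbitrary, the subgroup $Z$ generated by all the $\rho_{e,t}$ is central in $E$. It lies in $\ker\pi$.

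For each edge $\{i,j\}$, the map $\pi$ induces an isomorphism from the image of $\langle M_i,M_j\rangle$ in $E/Z$ onto $L_{ij}$. This isomorphism takes the image of $M_i$ onto $L_i$. Hence the inverse isomorphisms agree on the $L_i$. They satisfy the commutation condition of (S4) by (c). So they extend to a homomorphism $G\to E/Z$. This homomorphism is surjective, and its composite with $\pi$ is the identity of $G$. Therefore $\ker\pi=Z$, and $E$ is a perfect central extension of $G$.

Suppose finally that the edge groups have trivial Schur multiplier. By (a) and (b), $\langle M_i,M_j\rangle$ is a perfect central extension of $L_{ij}$, so it maps isomorphically onto $L_{ij}$. Then all the $\rho_{e,t}$ are trivial, and $Z=1$. \qed

\section{Kac-Moody groups and their central quotients}
\label{sc5}

In Sections~\ref{sc51}--\ref{sc53}, $G$ is a simply connected $2$-spherical Kac-Moody group over $\bF_q$. Its diagram is connected, satisfies $(*)$ and has valency at most $\Delta$. We use the notation of Section~\ref{sc23}.

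\subsection{The fields with $q\geq4$}
\label{sc51}

\begin{prop}
\label{prop::large}
If $q\geq4$, the subgroups $L_i$ form a $51$-system of $G$ over the underlying graph of the Dynkin diagram.
\end{prop}

\begin{proof}
Conditions (S1) and (S2) and the first half of (S3) are contained in Sections~\ref{sc22} and~\ref{sc23}. Condition (S4) is the theorem of Abramenko and M\"uhlherr.

Let $i$ and $j$ be adjacent. The subgroup $\langle L_i^g\mid g\in L_j\rangle$ contains $L_i$ and is normalised by $L_j$. It is therefore a non-central normal subgroup of the quasisimple group $L_{ij}$, so it equals $L_{ij}$. Hence, if $U$ is a proper subgroup of $L_{ij}$, there is $g\in L_j$ with $L_i^g\not\leq U$. Then
$$
|\langle U,L_i^g\rangle:U|\ \geq\ |L_i^g:L_i^g\cap U|\ \geq\ \sqrt q .
$$
Start with $U=1$ and repeat. Since $|L_{ij}|<q^{14}$, we reach $L_{ij}$ after at most $28$ steps. This proves the second half of (S3).
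\end{proof}

\begin{proof}[Proof of Theorem~\ref{th::main}]
For $q\geq5$ the edge groups have trivial Schur multiplier. Apply Proposition~\ref{prop::large} and Theorem~\ref{th::amalgam}.
\end{proof}

\subsection{The fields with $q\leq3$}
\label{sc52}
Now the groups $L_i$ are not perfect, so we use the edges of the diagram as nodes. For an edge $e=\{i,j\}$ put $K_e=L_{ij}$. By $(*)$ this is one of the quasisimple groups $\SL_3(2)$, $\SL_3(3)$ and $\Sp_4(3)$. Join distinct edges $e$ and $f$ if some end of $e$ is equal or adjacent to some end of $f$. The resulting graph $\Gamma^*$ is connected and has valency at most $2\Delta^2$.

\begin{prop}
\label{prop::small}
There is an absolute constant $m$ such that, if $q\leq3$ and $G$ has rank at least $3$, the subgroups $K_e$ form an $m$-system of $G$ over $\Gamma^*$.
\end{prop}

\begin{proof}
Conditions (S1) and (S2) are clear. Let $e$ and $f$ be joined. Then $\langle K_e,K_f\rangle=L_{e\cup f}$ is a finitely presented Kac-Moody group of rank at most $4$. There are only finitely many such groups for $q\leq3$, which gives the first half of (S3).

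The subgroup $N=\langle K_e^g\mid g\in K_f\rangle$ is normal in $L_{e\cup f}$. Choose $i\in e$ and $j\in f$ that are equal or adjacent. Then $L_i\leq N$, and hence $L_j\leq N$: if $i\neq j$, the normal closure of $L_i$ in the quasisimple group $L_{ij}$ is all of $L_{ij}$. For the same reason $K_f\leq N$. So $N=L_{e\cup f}$. As $|K_f|\leq|\Sp_4(3)|$, the second half of (S3) follows.

Consider homomorphisms as in (S4). They define a homomorphism on each $K_e$. Any two edges through a node $i$ are joined in $\Gamma^*$, so these homomorphisms agree on $L_i$. Let $i$ and $j$ be distinct non-adjacent nodes, and choose edges $e\ni i$ and $f\ni j$. If $e$ and $f$ are joined, the images of $L_i$ and $L_j$ commute because $L_i$ and $L_j$ commute in $L_{e\cup f}$. If they are not, the images commute by assumption. The theorem of Abramenko and M\"uhlherr now provides the extension to $G$.
\end{proof}

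\subsection{Central quotients and simple groups}
\label{sc53}

\begin{proof}[Proof of Theorem~\ref{th::schur}]
There are only three groups $G$ of rank $2$ with $q\leq3$. They are finite and perfect, and are covered by increasing $C$. In all other cases Theorem~\ref{th::amalgam} applies, by Propositions~\ref{prop::large} and~\ref{prop::small}. It gives a perfect central extension $E\to G$. The group $E$ has $O(\Delta^2)$ generators and $O(\Delta^8)$ relations if $q\geq4$. It has $O(\Delta^4)$ generators and $O(\Delta^{16})$ relations if $q\leq3$.

The kernel of $E\to H$ lies in the second centre of $E$, so it is central by Lemma~\ref{lem::perfect}(1). It is therefore a quotient of $H_2(H,\bZ)$, and $s$ further relations kill it. The lower bound holds because $H$ is perfect.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor::main}]
A node together with four of its neighbours never spans a diagram of finite type. So a $5$-spherical diagram has valency at most $3$, and (1) follows from Theorem~\ref{th::main}.

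For (2) we use the theorem of Caprace and R\'emy \cite{CR}. It says that $G'$ is simple modulo its centre if the Weyl group is irreducible, infinite and non-affine and its growth series converges at $1/q$. The growth rate is at most $n-1$, so the last condition holds for $q\geq n$. Here $G$ is perfect and $Z(G)$ is finite. Adding $d(Z(G))$ relations to the presentation of Theorem~\ref{th::main} gives the upper bound. The lower bound holds because $Z(G)$ is a quotient of the Schur multiplier of $G/Z(G)$.
\end{proof}

\subsection{Other amalgams and the role of the hypotheses}
\label{sc54}
The proof of Proposition~\ref{prop::large} does not use the position of $L_i$ inside $L_{ij}$. It works equally well when an edge group is $\SU_3(q)$. So the bounds of Theorem~\ref{th::main} hold for every group satisfying (S2) and (S4) over a connected graph of valency at most $\Delta$, provided that $q\geq5$, each $L_i$ is $\SL_2(q)$ and each edge group is one of the four groups of Section~\ref{sc22}. This includes the universal completions of non-collapsing Curtis-Tits amalgams with these groups, orientable or not, and of non-collapsing simply laced Phan amalgams.

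Connectedness cannot be dropped, since the number of generators of $\SL_2(q)^n$ tends to infinity with $n$.

Nor can the bound in Theorem~\ref{th::amalgam} be made independent of $\Delta$. Let $S=\SL_2(4)$ act on $U=\bF_4^2$, and fix a non-zero $u\in U$. In $U^n\rtimes S$ let $L_i$ be the conjugate of $S$ by the vector with $u$ in position $i$ and zeros elsewhere. Any two of the $L_i$ generate a copy of $U\rtimes S$, and all of them together generate a copy of $U^{n-1}\rtimes S$. The $L_i$ form an $m$-system of the direct limit $G_n$ of the $L_i$ and $L_{ij}$, over the complete graph, with $m$ independent of $n$. But $G_n$ maps onto a group with an elementary abelian subgroup of rank $4(n-1)$ and index $60$. So $G_n$ needs at least $(n-1)/15$ generators. A proof of Theorem~\ref{th::main} without a bound on the valency would thus have to use more about Kac-Moody groups than conditions (S1)--(S4).

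\end{document}
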